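\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Oin}{\Omega^{\mathrm{in}}}
\newcommand{\Oout}{\Omega^{\mathrm{out}}}
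\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bifurcation by counting critical orbits]{Global bifurcation for the Neumann problem by counting critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Go\l\k{e}biewska, Kluczenko and Stefaniak on global bifurcation from an orbit of constant solutions of a symmetric Neumann system on a ball. Critical orbits are counted with integer weights, and a cut-off argument shows that the count is stable under perturbation. The proof rests on classical Morse theory for invariant functions. It assumes nothing about the equivariant degree, the Conley index or the Euler ring. The theorems on local bifurcation and symmetry breaking follow as well.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with weak solutions of the system
\begin{equation}\label{eq:system}
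\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda\nabla F(u)&\text{ in } B^N,\\
\frac{\partial u}{\partial\nu}&=&0&\text{ on } S^{N-1},
\end{array}\right.
\end{equation}
on the unit ball of $\bR^N$, $N\geq2$, whose potential $F\colon\bR^m\to\bR$ is invariant under a compact Lie group $\Gamma$. A critical point $u_0$ of $F$ gives a whole orbit $\Gamma(u_0)$ of constant solutions, for every $\lambda$. Go\l\k{e}biewska, Kluczenko and Stefaniak \cite[Theorem 3.5]{GKS} found spectral conditions under which a continuum of other solutions leaves this orbit at a level $\lambda_0$, and is unbounded or returns to the orbit at another level. The theorem of Rabinowitz \cite{Rab} does not apply: the constant solutions need not be isolated, and the number of eigenvalues crossing zero may be even.

The tool used for such problems is the degree for equivariant gradient maps, due to Dancer \cite{Dancer85} for the circle and to G\k{e}ba \cite{Geba} and Rybicki \cite{Ryb} in general. In the general case it takes values in the Euler ring of the group. The proof in \cite{GKS} computes an equivariant Conley index on the space normal to the orbit, and shows by multiplication in the Euler ring of $SO(N)$ that its Euler characteristic changes. The change is carried to the orbit by the theory of admissible pairs \cite{PRS}, and then to the degree, to which an equivariant Rabinowitz alternative is applied. Go\l\k{e}biewska and Stefaniak \cite{GS} later avoided the Conley index by computing the degree of the orbit from special Morse functions; admissible pairs and the Euler ring remain in their argument. There are also results for arbitrary isotropy groups under a parity condition \cite{GRS} and for degenerate problems \cite{GKS2,Ste}, which we do not treat. All these papers take the construction of the degree and its homotopy invariance as given.

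Our proof needs none of this theory. Give a non-degenerate critical orbit $G(x)$ of a $G$-invariant function the weight
\[
1-\chi\big(S(W_x)/G_x\big),
\]
where $S(W_x)$ is the unit sphere in the negative space of the Hessian and $\chi$ is the ordinary Euler characteristic. We make three observations.
\begin{enumerate}
\item On a closed manifold $M$ the weights add up to $\chi(M/G)$.
\item Two nearby Morse functions can be glued with a cut-off function. By (1), they have the same total weight in a region whose boundary stays away from critical points.
\item If $G_x$ is a circle and $W_x=\bR^a\oplus\bC^b$ has fixed subspace $\bR^a$, then the weight is $(-1)^a(1-b)$.
\end{enumerate}
By (3), the weight of the orbit of constants, taken in a suitable space, changes at $\lambda_0$. By (2), applied to one Galerkin approximation, this forces global bifurcation.

The ingredients have a history. Observation (1) is the Morse equality in the equivariant theory of Wasserman \cite{Was}. The count is not a new invariant: it is the sum of the coordinates of G\k{e}ba's degree, although we never use this. Accordingly, the weight and formula (3) are numerical versions of known formulas for that degree, see \cite[Section 3.2]{GRS} and \cite[Section 2.3]{Ste}. For finite groups, similar numerical reductions appear in \cite[Section 2]{EG}. The separation argument in the main proof is that of Rabinowitz \cite{Rab}. What we add is the gluing proof of homotopy invariance, and the remark that this one integer suffices. It depends only on the action of $G_x$ on $W_x$, so nothing has to be transferred from the isotropy group to $G$.

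Section 2 sets up the problem and proves (1)--(3). Section 3 contains the bifurcation theorem (Theorem \ref{thm:main}) and the theorem on symmetry breaking, and Section 4 gives an example. The classical topological results that we quote are stated in the Appendix.

\subsection{Notation}
Let $G$ be a compact Lie group. We write $G(x)$ for an orbit, $G_x$ for an isotropy group and $X^G$ for a fixed point set. Representations are real and orthogonal. The closed unit ball and the unit sphere of $W$ are $D(W)$ and $S(W)$, with $S(\{0\})=\emptyset$. Euler characteristics are those of rational homology. For $\Omega\subset X\times\bR$ we put $\Omega_\lambda=\{x\colon(x,\lambda)\in\Omega\}$.

A critical orbit $G(x)$ of an invariant $C^2$ function is \emph{non-degenerate} if the kernel of the Hessian at $x$ is $T_xG(x)$. The \emph{negative space} $W_x$ is the sum of the eigenspaces of this Hessian with negative eigenvalues; it is a representation of $G_x$. A \emph{Morse function} is a smooth invariant function all of whose critical orbits are non-degenerate.

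\section{Preliminaries}

Let $\bR^m$ be a representation of a compact Lie group $\Gamma$. We assume throughout:
\begin{enumerate}
\item[(B1)] $F\in C^2(\bR^m,\bR)$ and $|\nabla^2F(u)|\leq c(1+|u|^q)$ for some $c>0$ and $q>1$ with $(N-2)q<4$;
\item[(B2)] $F$ is $\Gamma$-invariant;
\item[(B3)] $\cO=\Gamma(u_0)$ is a non-degenerate critical orbit of $F$, and $A=\nabla^2F(u_0)$;
\item[(B4)] $\Gamma_{u_0}=\{e\}$.
\end{enumerate}
These are the hypotheses of \cite{GKS}, where non-degeneracy is a standing assumption and (B3) introduces $A$ through Taylor's formula.

Let $\bH=H^1(B^N,\bR^m)$ with its usual scalar product, and identify $\bR^m$ with the constant functions. The group $\Gamma\times SO(N)$ acts orthogonally on $\bH$ by $((\gamma,R)u)(x)=\gamma u(R^{-1}x)$. A function fixed by $SO(N)$ is called radial. The weak solutions of \eqref{eq:system} are the zeros of $\nabla_u\Phi$, where $\Phi$ is the invariant functional
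\[
\Phi(u,\lambda)=\int_{B^N}\Big(\frac12|\nabla u|^2-\lambda F(u)\Big)\,dx.
\]
As usual, (B1) and the compact embedding $H^1\subset L^{q+2}$ imply that $\Phi$ is of class $C^2$ and that
\begin{equation}\label{eq:compact}
\nabla_u\Phi(u,\lambda)=u-C(u,\lambda),
\end{equation}
where $C$ is continuous and maps bounded sets to relatively compact ones.

\subsection{Linear equation}
Put $L_\lambda=\nabla^2_u\Phi(u_0,\lambda)$. Since $\Phi$ is affine in $\lambda$,
\begin{equation}\label{eq:taylor}
\nabla_u\Phi(u_0+v,\lambda)=L_\lambda v+o(\|v\|)\quad\text{as }v\to0,
\end{equation}
uniformly for bounded $\lambda$. Let $\sigma(-\Delta)=\{0=\beta_1<\beta_2<\ldots\}$ be the Neumann spectrum of the ball, and denote eigenspaces by $\bV_{-\Delta}(\beta)$ and $\bV_A(\alpha)$. Then $\bH$ is the Hilbert sum of the finite dimensional $SO(N)$-invariant spaces $\bV_{-\Delta}(\beta)\otimes\bV_A(\alpha)$, where $\beta\in\sigma(-\Delta)$ and $\alpha\in\sigma(A)$. For $v$ in such a space and $y\in\bH$ we have
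\[
\langle L_\lambda v,y\rangle=(\beta-\lambda\alpha)\int_{B^N}v\cdot y\,dx,\qquad
\langle v,y\rangle=(1+\beta)\int_{B^N}v\cdot y\,dx,
\]
so $L_\lambda v=\frac{\beta-\lambda\alpha}{1+\beta}v$. These eigenvalues tend to $1$ as $\beta\to\infty$. Hence $L_\lambda$ is bounded below on the orthogonal complement of its kernel. Its negative space is $\cW(\lambda)$ and its kernel is $\ker A\oplus\cV(\lambda)$, where $\ker A=T_{u_0}\cO$ consists of constants and
\[
\cW(\lambda)=\bigoplus_{\beta<\lambda\alpha}\bV_{-\Delta}(\beta)\otimes\bV_A(\alpha),\qquad
\cV(\lambda)=\bigoplus_{\beta=\lambda\alpha,\ \alpha\neq0}\bV_{-\Delta}(\beta)\otimes\bV_A(\alpha).
\]
Both spaces are finite dimensional, and $\cV(\lambda)\neq\{0\}$ exactly for $\lambda$ in the closed discrete set
\[
\Lambda=\{\beta/\alpha\colon\beta\in\sigma(-\Delta),\ \alpha\in\sigma(A)\setminus\{0\}\}.
\]

Let $P_n$ be the orthogonal projection onto $\bH_n=\bigoplus_{k\leq n}\bV_{-\Delta}(\beta_k)\otimes\bR^m$, and put $\bH_\infty=\bH$, $P_\infty=Id$. Each $\bH_n$ contains $\cO$. The projections commute with $L_\lambda$ and with $\Gamma\times SO(N)$, and $P_n\to Id$ strongly.

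\subsection{Notion of bifurcation}
The solutions in $\cT=\cO\times\bR$ are called trivial. Let $\cN\subset\bH\times\bR$ be the set of all other solutions.

\begin{Definition}
A \emph{local bifurcation} occurs from $\cO\times\{\lambda_0\}$ if $(u_0,\lambda_0)\in\overline{\cN}$. It is \emph{global} if, in addition, the component of $(u_0,\lambda_0)$ in $\overline{\cN}$ is unbounded or contains a trivial solution with $\lambda\neq\lambda_0$.
\end{Definition}

\subsection{Counting critical orbits}
In this subsection all manifolds and representations are finite dimensional.

\begin{Definition}
The \emph{weight} of a representation $W$ of a compact Lie group $H$ is
\[
w_H(W)=1-\chi(S(W)/H).
\]
The weight of a non-degenerate critical orbit $G(x)$ is $w_{G_x}(W_x)$. If a Morse function $h$ has finitely many critical orbits in an invariant set $U$, then $w(h,U)$ is the sum of their weights.
\end{Definition}

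The first lemma shows in particular that weights are well defined.

\begin{Lemma}\label{lem:total}
Let $G$ act by isometries on a closed Riemannian manifold $M$. Then $M/G$ has finite dimensional rational homology, and $w(h,M)=\chi(M/G)$ for every Morse function $h$ on $M$.
\end{Lemma}

\begin{proof}
We use induction on $\dim M$, for all groups at once. Morse functions exist by Theorem \ref{thm:was}(i); let $h$ be any of them. Pass to orbit spaces in Theorem \ref{thm:was}(ii). As $t$ crosses a critical value, $\{h\leq t\}/G$ changes, up to homotopy, by attaching $D(W_x)/G_x$ along $S(W_x)/G_x$ for each critical orbit $G(x)$ at that level. The first space is a cone with the second as its base. The base is empty or has finite dimensional homology by induction, because $\dim S(W_x)<\dim M$. So each attachment keeps the homology finite dimensional and adds $1-\chi(S(W_x)/G_x)$ to the Euler characteristic.
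\end{proof}

Let $V$ be a representation of $G$. We call $(f,U)$ an \emph{isolating pair} if $U\subset V$ is open, bounded and invariant, and $f$ is an invariant $C^1$ function on a neighbourhood of $\overline U$ with no critical point on $\partial U$. The next lemma is the central step.

\begin{Lemma}\label{lem:glue}
For an isolating pair $(f,U)$ there is a unique integer $I(f,U)$ such that $w(g,U)=I(f,U)$ for every Morse function $g\colon U\to\bR$ for which $\sup_U(|g-f|+|\nabla g-\nabla f|)$ is sufficiently small.
\end{Lemma}

\begin{proof}
Embed $V$ in the sphere $M=S(V\oplus\bR)$ by stereographic projection. This map is equivariant and conformal, so it does not affect weights. After multiplying $f$ by an invariant cut-off function equal to $1$ near $\overline U$, we may assume that $f\in C^1(M)$. By Theorem \ref{thm:was}(i) there are Morse functions on $M$ arbitrarily $C^1$-close to $f$. This gives uniqueness.

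The critical points of $f$ in $U$ form a compact invariant set. Choose a smooth invariant function $\theta$ with compact support in $U$, equal to $1$ on an open invariant neighbourhood $U_1$ of this set. Put $U_0=M\setminus\overline U$. Then $f$ has no critical point in the compact set $M\setminus(U_0\cup U_1)$.

For Morse functions $h$ on $M$ and $g$ on $U$, define $k=\theta g+(1-\theta)h$ on $M$. We have $k-f=\theta(g-f)+(1-\theta)(h-f)$. Hence we can fix $h$ so close to $f$ that, for all $g$ sufficiently close to $f$, none of $g,h,k$ has a critical point outside $U_0\cup U_1$. Since $k=g$ on $U_1$ and $k=h$ on $U_0$, the function $k$ is Morse. Lemma \ref{lem:total}, applied to $k$ and to $h$, gives
\[
w(g,U)+w(h,U_0)=\chi(M/G)=w(h,U)+w(h,U_0).
\]
Thus $I(f,U)=w(h,U)$ has the required property.
\end{proof}

\begin{Lemma}\label{lem:prop}
The integer $I$ has the following properties.
\begin{enumerate}[(i)]
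\item Let $(f,U)$ be an isolating pair. If disjoint open invariant sets $U_1,U_2\subset U$ together contain all critical points of $f$ in $U$, then $I(f,U)=I(f,U_1)+I(f,U_2)$. Also $I(f,\emptyset)=0$.
\item Let $J\subset\bR$ be a closed interval, possibly unbounded, and let $\Omega$ be a bounded, relatively open, invariant subset of $V\times J$. Let $(v,\lambda)\mapsto f_\lambda(v)$ be an invariant $C^1$ function near $\overline\Omega$, with $\nabla f_\lambda(v)\neq0$ on $\overline\Omega\setminus\Omega$. Then $I(f_\lambda,\Omega_\lambda)$ does not depend on $\lambda\in J$.
\item Let $(f,U)$ be an isolating pair with $f$ of class $C^2$. If the critical set of $f$ in $U$ is a single non-degenerate orbit, then $I(f,U)$ is the weight of that orbit.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A function $C^1$-close to $f$ on $U$ has all its critical points in $U_1\cup U_2$.

(ii) The zeros of $\nabla f_\lambda(v)$ in $\Omega$ form a compact set $K$. Given $\lambda\in J$, choose an open invariant $U\supset K_\lambda$ with $\overline U\subset\Omega_\lambda$. For $\mu\in J$ near $\lambda$, compactness gives $K_\mu\subset U$ and $\overline U\subset\Omega_\mu$. So $I(f_\mu,\Omega_\mu)=I(f_\mu,U)$ by (i). For $\mu$ near $\lambda$ this equals $I(f_\lambda,U)$, since a Morse function close to $f_\mu$ is then close to $f_\lambda$. Thus $I(f_\lambda,\Omega_\lambda)$ is locally constant.

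(iii) Let $G(x)$ be the orbit and $L=\nabla^2f(x)$. On a tubular neighbourhood of $G(x)$ the formula
\[
g(\gamma(x+v))=\tfrac12\langle Lv,v\rangle,\qquad\gamma\in G,\quad v\perp T_xG(x),
\]
defines a smooth invariant function, for which $x$ is a critical point with Hessian $L$. The component of $\nabla((1-t)f+tg)(x+v)$ orthogonal to $T_xG(x)$ is $Lv+o(|v|)$, uniformly in $t\in[0,1]$. So for all these functions $G(x)$ is the only critical orbit in the closure of a thin tube $U'$. By (i) and (ii), $I(f,U)=I(f,U')=I(g,U')$. The last number is $w(g,U')$, because $g$ is itself Morse on $U'$.
\end{proof}

A representation of the circle has the form $\bR^a\oplus\bC^b$, where $e^{it}$ fixes $\bR^a$ and multiplies the $j$th complex coordinate by $e^{ik_jt}$, with integers $k_j\geq1$.

\begin{Lemma}\label{lem:circle}
For such a representation, $w_{S^1}(\bR^a\oplus\bC^b)=(-1)^a(1-b)$.
\end{Lemma}

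\begin{proof}
Adding a trivial summand $\bR$ to $W$ replaces $S(W)/S^1$ by its suspension, which changes the sign of $1-\chi$. So it suffices to show that $\chi(S(\bC^b)/S^1)=b$. This is clear for $b=0$. For $b>0$ it is a well-known property of weighted projective spaces (cf.\ \cite{Kaw}), whose proof we recall.

Consider the self-map of $S(\bC^b)$ which keeps the modulus of the $j$th coordinate and multiplies its argument by $k_j$. It takes the scalar action of $S^1$ to the given one, and its fibres are the orbits of $Q=\bZ_{k_1}\times\dots\times\bZ_{k_b}$. Hence $S(\bC^b)/S^1$ is homeomorphic to $\bC P^{b-1}/Q$. The group $Q$ lies in the connected group of diagonal unitary matrices, so it acts trivially on homology. By Fact \ref{fact:transfer}, $\chi(\bC P^{b-1}/Q)=\chi(\bC P^{b-1})=b$.
\end{proof}

\section{Main results}

\subsection{Bifurcation from the critical orbit}
We begin with an estimate which serves both for the system and for its Galerkin approximations.

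\begin{Lemma}\label{lem:est}
For every $\lambda_*\in\bR$ there is $\rho>0$ with the following property. Let $1\leq n\leq\infty$, $u\in\bH_n$, $0<\dist(u,\cO)\leq\rho$ and $|\lambda-\lambda_*|\leq\rho$. Then $P_n\nabla_u\Phi(u,\lambda)\neq0$ in each of these cases:
\begin{enumerate}[(i)]
\item $\lambda_*\notin\Lambda$;
\item $u$ is radial and $\cV(\lambda_*)$ contains no nonzero radial function.
\end{enumerate}
In particular, $\overline{\cN}\cap\cT\subset\cO\times\Lambda$.
\end{Lemma}

\begin{proof}
Acting by $\Gamma$, we may assume that $u_0$ is a point of $\cO$ nearest to $u$. Then $v=u-u_0\in\bH_n$ is orthogonal to $T_{u_0}\cO=\ker A$. It is also orthogonal to $\cV(\lambda_*)$: in case (i) this space is zero, and in case (ii) the projection of $v$ onto it is radial. Hence $\|L_{\lambda_*}v\|\geq c\|v\|$, with $c>0$ depending only on $\lambda_*$. Since $L_{\lambda_*}v\in\bH_n$, formula \eqref{eq:taylor} gives
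\[
\|P_n\nabla_u\Phi(u,\lambda)\|\geq\big(c-\|L_\lambda-L_{\lambda_*}\|\big)\|v\|-o(\|v\|)
\]
uniformly in $n$. The right-hand side is positive if $\rho$ is small.
\end{proof}

The conditions imposed on $\lambda_0\in\Lambda$ in \cite{GKS} read as follows in our notation:
\begin{enumerate}
\item[(C1)] $\lambda_0\neq0$ and $\dim\bV_{-\Delta}(\beta)>1$ for some $\beta\in\sigma(\lambda_0A)\cap\sigma(-\Delta)$;
\item[(C2)] $\lambda_0\neq0$, $\dim\bV_{-\Delta}(\beta)=1$ for all such $\beta$, and $\dim\cV(\lambda_0)$ is odd;
\item[(C3)] $\lambda_0=0$ and $m-\dim\ker A$ is odd.
\end{enumerate}
For positive $\lambda_0\in\Lambda$, fix $0<\lambda_-<\lambda_0<\lambda_+$ such that $J=[\lambda_-,\lambda_+]$ meets $\Lambda$ only in $\lambda_0$.

\begin{Lemma}\label{lem:jump}
Let $\lambda_0\in\Lambda$ be positive and satisfy (C1) or (C2). Then there are a circle subgroup $T\subset SO(N)$ and a space $\bE\in\{\bH,\bH^T\}$ such that
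\[
w_T(\cW(\lambda_-)\cap\bE)\neq w_T(\cW(\lambda_+)\cap\bE).
\]
\end{Lemma}

\begin{proof}
By the choice of $J$ we have $\cW(\lambda_+)=\cW(\lambda_-)\oplus\cV(\lambda_0)$. We compare the numbers $a,b$ of Lemma \ref{lem:circle} on the two sides.

If $\dim\cV(\lambda_0)$ is odd, take any circle $T$ and $\bE=\bH^T$. Then $b=0$ on both sides, while $a$ changes by the odd number $\dim\cV(\lambda_0)^T$.

If $\dim\cV(\lambda_0)$ is even, then (C1) holds for some $\beta$, necessarily nonzero. A radial solution of $-\Delta y=\beta y$ in the ball is determined by $y(0)$. So $\bV_{-\Delta}(\beta)$, and with it $\cV(\lambda_0)$, contains a non-radial function. Since $SO(N)$ is generated by its circle subgroups, one of them, $T$, acts nontrivially on $\cV(\lambda_0)$. Take $\bE=\bH$. Then $b$ increases, while the parity of $a$ is unchanged.
\end{proof}

\begin{Theorem}\label{thm:main}
Assume (B1)--(B4). Let $\lambda_0=0$, or let $\lambda_0\in\Lambda$ satisfy (C1) or (C2). Then a global, and in particular a local, bifurcation of solutions of \eqref{eq:system} occurs from $\cO\times\{\lambda_0\}$.
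\end{Theorem}

\begin{proof}
For $\lambda=0$ every constant is a solution. All points of $\cO$ have the same norm, so $\bR^m\setminus\cO$ is dense in $\bR^m$. Hence $\overline{\cN}$ contains the unbounded connected set $\bR^m\times\{0\}$, which settles the case $\lambda_0=0$.

In the remaining cases we may assume that $\lambda_0>0$, replacing $(F,\lambda)$ by $(-F,-\lambda)$ if necessary. Take $T$ and $\bE$ from Lemma \ref{lem:jump} and let $G=\Gamma\times T$. Then $G(u_0)=\cO$, and $G_{u_0}=\{e\}\times T$ by (B4). Put $J'=\bR\setminus(\lambda_-,\lambda_+)$. Suppose that no global bifurcation occurs.

\smallskip
\emph{Step 1: separation.} The set $\cS=\overline{\cN}\cup(\cO\times\{\lambda_0\})$ is closed and invariant. By \eqref{eq:compact}, its closed bounded subsets are compact. The component $\cC$ of $(u_0,\lambda_0)$ in $\cS$ is compact and misses $\cO\times J'$. Indeed, if $(u_0,\lambda_0)\in\overline{\cN}$, then $\cS=\overline{\cN}$ and this follows from our supposition. Otherwise $\cO\times\{\lambda_0\}$ is disjoint from $\overline{\cN}$ and therefore contains $\cC$.

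By Fact \ref{fact:sep}, $\cC$ lies in a compact, relatively open set $Z\subset\cS$ which misses $\cO\times J'$. Replacing $Z$ by $GZ$, we may assume that $Z$ is invariant. By Lemma \ref{lem:est}, $\cS\cap(\cO\times J)=\cO\times\{\lambda_0\}\subset Z$. So the compact set $Z\cup(\cO\times J)$ misses the closed set $\cS\setminus Z$.

Let $\Omega\subset\bH\times\bR$ and $U\subset\bH$ be the open $\delta$-neighbourhoods of $Z$ and $\cO$. By the above and Lemma \ref{lem:est}(i), for small $\delta>0$:
\begin{enumerate}[(a)]
\item $\overline\Omega\cup(\overline U\times J)$ misses $\cS\setminus Z$;
\item $\overline\Omega$ misses $\overline U\times J'$;
\item for every $n$, the zero set of $P_n\nabla_u\Phi(\cdot,\lambda_\pm)$ in $\overline U\cap\bH_n$ is $\cO$.
\end{enumerate}
The bounded invariant sets
\[
\Oout=\Omega\cap(\bH\times J'),\qquad\Oin=\big(\Omega\cap(\bH\times J)\big)\cup(U\times J)
\]
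are open in $\bH\times J'$ and $\bH\times J$, respectively. Let $X$ be the union of their relative boundaries. It is closed and bounded, and it contains no solution. Indeed, a nontrivial solution in the closure of either set lies in $Z\subset\Omega$ by (a), hence in the set itself. A trivial solution cannot lie in the closure of $\Oout$ by (b), and it belongs to $\Oin$ if $\lambda\in J$.

\smallskip
\emph{Step 2: reduction to finite dimension.} For large $n$ the map $P_n\nabla_u\Phi$ has no zero in $X\cap(\bH_n\times\bR)$. Otherwise $u_n=P_nC(u_n,\mu_n)$ with $(u_n,\mu_n)\in X$ for infinitely many $n$. Along a subsequence $\mu_n$ and $C(u_n,\mu_n)$ converge. Then $(u_n,\mu_n)$ converges to a solution in $X$, which is impossible.

Fix such an $n$ with $\cW(\lambda_+)\subset\bH_n$. The space $V=\bE\cap\bH_n$ is a finite dimensional representation of $G$ containing the constants. Let $f_\lambda=\Phi(\cdot,\lambda)|_V$. By equivariance $P_n\nabla_u\Phi(\cdot,\lambda)$ maps $V$ into $V$, so its restriction to $V$ is $\nabla f_\lambda$.

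\smallskip
\emph{Step 3: counting.} Write $I_\pm(Y)=I(f_{\lambda_\pm},Y\cap V)$. By Step 2, Lemma \ref{lem:prop}(ii) applies to $\Oin\cap(V\times\bR)$ over $J$, and to $\Oout\cap(V\times\bR)$ over each half-line of $J'$. Since $\Omega_\lambda$ is empty for large $|\lambda|$, the latter gives $I_\pm(\Omega_{\lambda_\pm})=0$. By (b), $\Oin_{\lambda_\pm}$ is the disjoint union of $\Omega_{\lambda_\pm}$ and $U$. Using Lemma \ref{lem:prop}(i), we obtain
\[
I_-(U)=I_-(\Oin_{\lambda_-})=I_+(\Oin_{\lambda_+})=I_+(U).
\]
By (c), $\cO$ is the only critical orbit of $f_{\lambda_\pm}$ in $U\cap V$. The Hessian at $u_0$ is $L_{\lambda_\pm}|_V$, with kernel $T_{u_0}\cO$ and negative space $\cW(\lambda_\pm)\cap\bE$. So Lemma \ref{lem:prop}(iii) gives $I_\pm(U)=w_T(\cW(\lambda_\pm)\cap\bE)$. These two numbers differ by Lemma \ref{lem:jump}, a contradiction.
\end{proof}

\begin{Remark}
Theorem \ref{thm:main} contains Theorems 3.4, 3.5 and 3.6 of \cite{GKS}. At $\lambda_0=0$ it needs neither the parity condition in (C3) nor any condition on the signature of $A$.
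\end{Remark}

\subsection{Symmetry breaking}
We next recover \cite[Theorem 3.8]{GKS}. The idea of excluding radial solutions by looking at the kernel goes back to Dancer \cite{Dancer79}.

\begin{Theorem}\label{thm:sb}
Assume (B1)--(B4) and let $\lambda_0\in\Lambda\setminus\{0\}$. Suppose that $\bV_{-\Delta}(\beta)^{SO(N)}=\{0\}$ for every nonzero $\beta\in\sigma(\lambda_0A)\cap\sigma(-\Delta)$. Then a global bifurcation occurs from $\cO\times\{\lambda_0\}$, and all nontrivial solutions near this orbit are non-radial. In particular, their isotropy groups in $\Gamma\times SO(N)$ differ from that of $u_0$.
\end{Theorem}

\begin{proof}
At least one such $\beta$ exists, since $\lambda_0\in\Lambda\setminus\{0\}$. The connected group $SO(N)$ acts trivially on a one-dimensional representation, so $\dim\bV_{-\Delta}(\beta)>1$. Thus (C1) holds and Theorem \ref{thm:main} applies. The space $\cV(\lambda_0)$ contains no nonzero radial function, so Lemma \ref{lem:est}(ii) with $n=\infty$ gives the rest.
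\end{proof}

The restriction $\lambda_0\neq0$ says that the set of these eigenvalues $\beta$ is nonempty, which is implicit in \cite{GKS}. It is necessary, because constant solutions bifurcate at $\lambda_0=0$.

\section{Illustration}

Let $N=2$, and let $\Gamma=SO(2)$ rotate the first factor of $\bR^3=\bC\oplus\bR$. Take
\[
F(z,t)=\tfrac18(|z|^2-1)^2+\tfrac12t^2,\qquad u_0=(1,0).
\]
Then $\cO$ is a circle, $A=\operatorname{diag}(1,0,1)$, and (B1)--(B4) hold. Let $\lambda_0=\beta_2$, whose eigenspace is the standard representation of $T=SO(2)$. Here $\cW(\lambda_-)\cong\bR^2$ and $\cW(\lambda_+)\cong\bR^2\oplus\bC^2$. The Morse index passes from $2$ to $6$, so its parity gives no information. The weight passes from $1$ to $-1$. By Theorem \ref{thm:sb} a global continuum bifurcates, and its nontrivial points near $\cO\times\{\lambda_0\}$ are non-radial.

\section{Appendix}

Here are the classical results quoted above.

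\subsection{Invariant Morse functions}
The following is due to Wasserman \cite[Section 4, in particular Lemma 4.8 and Theorem 4.6]{Was}.

\begin{Theorem}\label{thm:was}
Let a compact Lie group $G$ act smoothly by isometries on a closed Riemannian manifold $M$.
\begin{enumerate}[(i)]
\item Morse functions are $C^1$-dense among the invariant $C^1$ functions on $M$.
\item A Morse function $h$ on $M$ has finitely many critical orbits. Let $s<t$ be regular values with exactly one critical value between them. Then $\{h\leq t\}$ is $G$-homotopy equivalent to the space obtained from $\{h\leq s\}$ by equivariantly attaching $G\times_{G_x}D(W_x)$ along $G\times_{G_x}S(W_x)$, once for each critical orbit $G(x)$ at that level.
\end{enumerate}
\end{Theorem}

Part (i) is usually stated for smooth invariant functions. These are $C^1$-dense among the invariant $C^1$ functions, by smoothing and averaging over $G$.

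\subsection{Two facts from topology}

\begin{Fact}[{\cite[Chapter III]{Bre}}]\label{fact:transfer}
If a finite group $Q$ acts smoothly on a closed manifold $M$, then $H_*(M/Q;\bQ)\cong H_*(M;\bQ)^Q$.
\end{Fact}

\begin{Fact}\label{fact:sep}
Let $\cC$ be a compact component of a locally compact metric space. Every neighbourhood of $\cC$ contains a compact open set which contains $\cC$.
\end{Fact}

To see this, take a compact neighbourhood $Y$ of $\cC$ inside the given one. As a component of a compact metric space, $\cC$ is the intersection of the open and closed subsets of $Y$ containing it \cite[Theorem 6.1.23]{Eng}. By compactness, one of them misses $\partial Y$.

\end{document}
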